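# Ciucu's factorization theorem and nearly symmetric hexagons, by reversing paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Byun, Ciucu and Lee's version of the factorization theorem for symmetric graphs, covering both perfect and near-perfect matchings. When the graph is suitably directed and folded along its axis, a matching becomes a family of directed paths and cycles, and the theorem amounts to the fact that the paths can be reversed independently.

The same argument gives a two-term formula for symmetric graphs whose weights fail to be symmetric at one pair of vertices. The semi-factorization theorem for nearly symmetric hexagons with holes is the case in which one edge has weight zero. Its tileability hypothesis turns out to be unnecessary.

## 1. Introduction

Ciucu's factorization theorem [3, Theorem 1.2] expresses the number of perfect matchings of a symmetric plane bipartite graph as a power of 2 times the matching generating functions of two half-graphs. Byun, Ciucu and Lee [2, Theorem 2.1] removed a separation hypothesis from it and extended it to graphs with a vertex deleted from the boundary. From this they derived a two-term "semi-factorization" formula for hexagons whose holes lie just off the symmetry axis [2, Theorem 2.2]. These two results underlie their solutions of open problems of Propp and of Lai.

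The existing proof of the first result has five stages, three from [3] and two from [2]. A switching bijection shows that certain "reduced subgraphs" all have the same matching generating function. A count of black and white vertices then identifies the matchings of one of them with pairs of matchings of the halves. Vertex splitting takes care of the edges along the axis. A Jordan arc is constructed to verify the separation hypothesis. Finally, an auxiliary graph reduces near-perfect matchings to perfect ones. There is also a linear-algebraic approach to Ciucu's theorem (see Kuperberg [5] and Tong [6]), which needs Kasteleyn's theorem and a choice of signs compatible with the symmetry.

The second result is proved in [2] by Kuo condensation [4] on an enlarged region, followed by five applications of the first result and a comparison of the ten resulting half-regions. There are four parity cases, and the last step divides by the number of tilings of an auxiliary region, which must be assumed nonzero.

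In this paper we obtain both results from a single observation. If the edges are directed suitably and the graph is folded along its axis, the cutting rule that defines the two halves says only that every path starts at an odd-numbered vertex of the axis. The theorem can then be read off directly, without the vertex count, vertex splitting, separating arc or auxiliary graph. We use no earlier result on matchings.

Our closest predecessor is Ciucu's original proof. Reversing a path is the switching move of [3, Lemma 1.1], which is refined in [1, Section 6]. The parity argument that accompanies it, and the device of sharing an edge on the axis equally between the two sides, also come from [3]. Directing superimposed matchings according to color is standard; see for instance [5]. What we add is the directed reading of the cutting rule, together with Theorem 2.2 and its use for hexagons.

Section 2 proves the factorization theorem (Theorem 2.1) and the general two-term formula (Theorem 2.2). Section 3 deduces the result on hexagons. The enumerative applications in [2] go through unchanged, and we do not repeat them.

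## 2. Two general results

Our graphs are finite, plane and bipartite, with black and white vertices and weighted edges. Parallel edges are allowed. The weight $\operatorname{wt}(\mu)$ of a matching $\mu$ is the product of the weights of its edges. We write $\operatorname{M}(G)$ for the total weight of the perfect matchings of $G$, and set $\operatorname{M}_v(G)=\operatorname{M}(G\setminus v)$.

Let $x\mapsto x'$ be the reflection in a horizontal line $\ell$. We call $G$ *symmetric* if this reflection preserves its drawing and its coloring. Its *weights are symmetric* if $\operatorname{wt}(e)=\operatorname{wt}(e')$ for all edges $e$. In [2] the graph is assumed to be connected and to have a vertex on $\ell$. The coloring is then preserved automatically, since $x$ and $x'$ are at the same graph distance from that vertex. So our setting includes that of [2].

An edge whose interior meets $\ell$ meets its mirror image there, and hence coincides with it. Its ends have different colors, so the reflection fixes both of them, and the edge lies along $\ell$. Every other edge is *upper* or *lower*, according to the side of $\ell$ that contains its interior.

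Label the vertices on $\ell$ from left to right by $a_1,b_1,a_2,b_2,\dots$, and let $w=\operatorname{w}(G)$ be the number of $b$'s. The vertices off $\ell$ come in pairs. Hence there are $w$ vertices $a_i$ if $G$ has an even number of vertices, and $w+1$ otherwise.

Call the black $a$'s and white $b$'s *positive*, and the white $a$'s and black $b$'s *negative*. The *cuts* delete the lower edges at each positive vertex and the upper edges at each negative vertex. Let $G_0$ be the graph obtained by making the cuts and halving the weight of each edge along $\ell$.

The ends of an edge along $\ell$ differ in both letter and color, so they have the same sign. Therefore $G_0$ is the disjoint union of two graphs: $G^+$, on the positive vertices and the vertices above $\ell$, and $G^-$, on the negative vertices and the vertices below $\ell$. These are the half-graphs of [2].

**Theorem 2.1** (Ciucu [3]; Byun, Ciucu and Lee [2, Theorem 2.1])**.** *Let $G$ be a symmetric graph with symmetric weights.*

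(a) *When the number of vertices of $G$ is even,*
$$\operatorname{M}(G)=2^{\operatorname{w}(G)}\operatorname{M}(G^+)\operatorname{M}(G^-).\tag{2.1}$$

(b) *When it is odd, every vertex $v$ that lies above $\ell$ and on the unbounded face satisfies*
$$\operatorname{M}_v(G)=\begin{cases}2^{\operatorname{w}(G)}\operatorname{M}(G^+)\operatorname{M}_{v'}(G^-),& v\text{ white},\\[2pt] 2^{\operatorname{w}(G)}\operatorname{M}_v(G^+)\operatorname{M}(G^-),& v\text{ black}.\end{cases}\tag{2.2}$$

*Proof.* Replace each edge along $\ell$ by two edges of half its weight, drawn just above and just below $\ell$. This changes neither $\operatorname{M}(G)$ nor $\operatorname{M}_v(G)$. The two ends have the same sign, so exactly one of the new edges survives the cuts, and $G^+$ and $G^-$ are unchanged too. We may thus assume that every edge is upper or lower.

Direct the upper edges from black to white and the lower edges from white to black. Then fold the lower half-plane onto the upper one. This produces a directed graph $D$, whose vertices are the vertices of $G$ on or above $\ell$ and whose arcs are the edges of $G$. Mirror-image edges have become opposite arcs. The directions were chosen so that the following two statements hold.

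(i) If $x$ is a black vertex above $\ell$, the arcs leaving $x$ are the edges of $G$ at $x$, and the arcs entering $x$ are the edges of $G$ at $x'$. If $x$ is white, it is the other way round.

(ii) The cuts delete exactly the arcs that enter an $a$ or leave a $b$. Indeed, the arcs leaving a vertex on $\ell$ are its upper edges if it is black, and its lower edges if it is white.

(a) By (i), a set of arcs is a perfect matching of $G$ exactly when it enters and leaves each vertex above $\ell$ once, and meets each vertex on $\ell$ once. So a perfect matching is the same thing as a family of disjoint directed paths and cycles covering the vertices of $D$, in which the ends of the paths are precisely the vertices on $\ell$. (Cycles of length two are allowed.) There are $w$ paths.

We claim that each path $P$ has an $a$ at one end and a $b$ at the other. Viewed as a curve, $P$ forms with its mirror image a cycle of $G$. The vertices on $\ell$ that this cycle encloses are those between the ends of $P$. A path with an end at one of them cannot meet the cycle, so its other end is also enclosed. These vertices are therefore paired off, and their number is even. Since $a$'s and $b$'s alternate, the claim follows.

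Reversing a path replaces each of its edges by the mirror image, and gives another perfect matching of the same weight. The perfect matchings thus fall into classes of size $2^w$, the members of a class differing only in the directions of their paths. By the claim, each class has exactly one member in which every path runs from an $a$ to a $b$. By (ii), these members are the perfect matchings of $G_0$. Hence $\operatorname{M}(G)=2^w\operatorname{M}(G_0)$, which is (2.1).

(b) Put $u=v$ if $v$ is black and $u=v'$ if $v$ is white. By (i), deleting $u$ from $G$ removes from $D$ exactly the arcs leaving $v$. The perfect matchings of $G\setminus u$ are therefore described as in (a), except that there is one more path, which starts on $\ell$ and finishes at $v$.

No cycle of $G$ encloses $v$, so the proof of the claim still applies to the other $w$ paths. They use up all the $b$'s, and so the path to $v$ starts at an $a$. Reversing the other $w$ paths again gives classes of $2^w$ matchings of equal weight, and by (ii) exactly one member of each class lies in $G_0\setminus u$. Hence
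$$\operatorname{M}_v(G)=\operatorname{M}(G\setminus u)=2^w\operatorname{M}(G_0\setminus u),$$
where the first equality holds by symmetry. This is (2.2). $\square$

The symmetry of the weights was needed in part (a) only to compare the members of a class. This allows us to relax it. Let $\widehat G_0$, $\widehat G^+$ and $\widehat G^-$ be defined like $G_0$, $G^+$ and $G^-$, but with the two colors interchanged. Equivalently, every vertex on $\ell$ changes sign.

**Theorem 2.2.** *Let $G$ be a symmetric graph with an even number of vertices, and let $z$ be one of them. Suppose that $\operatorname{wt}(e)=\operatorname{wt}(e')$ for every edge $e$ incident with neither $z$ nor $z'$. Then*
$$\operatorname{M}(G)=2^{\operatorname{w}(G)-1}\Big(\operatorname{M}(G^+)\operatorname{M}(G^-)+\operatorname{M}(\widehat G^+)\operatorname{M}(\widehat G^-)\Big).\tag{2.3}$$

*Proof.* We may take $z$ on or above $\ell$. Form the classes of the proof of Theorem 2.1(a). Each class contains exactly one perfect matching $\mu$ of $G_0$, with all paths running from $a$'s to $b$'s. It also contains exactly one perfect matching $\widehat\mu$ of $\widehat G_0$, with all paths running from $b$'s to $a$'s.

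Reversing a path that avoids $z$ preserves the weight, and at most one path contains $z$. If there is such a path, half the members of the class direct it as $\mu$ does and have weight $\operatorname{wt}(\mu)$, while the other half have weight $\operatorname{wt}(\widehat\mu)$. If there is none, all members have the same weight. In both cases the class has total weight $2^{w-1}\big(\operatorname{wt}(\mu)+\operatorname{wt}(\widehat\mu)\big)$. Summing over the classes gives (2.3). $\square$

*Remark 1.* Two exceptional pairs of vertices cannot be allowed in general. Take two disjoint 4-cycles $a_i\,x_i\,b_i\,x_i'$ for $i=1,2$, with $x_i$ black and above $\ell$. Give the edges $x_ib_i$ weight $t$ and all other edges weight 1. After folding, the two matchings of the $i$th cycle are the paths $a_i\to x_i\to b_i$ and $b_i\to x_i\to a_i$, of weights $t$ and $1$. The two sides of (2.3) are then $(1+t)^2$ and $2(1+t^2)$.

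## 3. Nearly symmetric hexagons with holes

Consider the triangular lattice with one family of lines horizontal. Let $H$ be a lattice hexagon that has six sides of positive length and a vertical symmetry axis. Let $\ell$ be the vertical line half a unit to the right of that axis. Choose any set $\mathcal C$ of unit triangles of $H$ that is symmetric about $\ell$, and put $R=H\setminus\mathcal C$.

Every nearly symmetric hexagon with holes in the sense of [2] has this form. There the holes are first placed symmetrically in $H$, away from its southern and southeastern sides, and are then moved one unit southeast. This keeps them in $H$ and makes them symmetric about $\ell$.

We identify a region with its dual graph, so that $\operatorname{M}(R)$ counts lozenge tilings. The two colors are the two orientations of unit triangles, and the vertices on $\ell$ are the triangles that $\ell$ crosses. Let $\operatorname{w}(R)$ be half their number.

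To apply Section 2, rotate the picture counterclockwise by $90^\circ$, so that "right of $\ell$" becomes "above $\ell$". Although $R$ is not symmetric, the cuts and the halving of weights still make sense. They give half-regions $R^+,R^-$ for one choice of coloring and $\widehat R^+,\widehat R^-$ for the other.

The next result is [2, Theorem 2.2], without the assumption made there that the region with unshifted holes has a tiling.

**Theorem 3.1.** *For every region $R$ as above,*
$$\operatorname{M}(R)=2^{\operatorname{w}(R)-1}\Big(\operatorname{M}(R^+)\operatorname{M}(R^-)+\operatorname{M}(\widehat R^+)\operatorname{M}(\widehat R^-)\Big).\tag{3.1}$$

*Proof.* If $R$ has an odd number of unit triangles, then so does one factor in each product, and both sides vanish. Assume that the number is even. All directions below refer to the unrotated picture.

The mirror image of $H$ in $\ell$ is its translate by one unit to the right. Let $K$ be the union of the two hexagons, and let $G$ be the dual graph of $K\setminus\mathcal C$. This graph is symmetric about $\ell$.

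The difference $K\setminus H$ is a strip along the northeastern and southeastern sides of $H$. It lies to the right of $\ell$, because the top and bottom sides of $H$ have length at least 1. In each horizontal row the strip has two unit triangles: an *inner* one, with a side on the boundary of $H$, and an *outer* one. In particular, $G$ has an even number of vertices, and $\operatorname{w}(G)=\operatorname{w}(R)$.

Let $e$ be the edge of $G$ that crosses the unit segment joining the eastern corners of $H$ and $K$. Give $e$ weight 0, and all other edges weight 1.

Each outer triangle has two neighbors: the inner triangle of its row, and the triangle across its horizontal side. Two of the outer triangles are the ends of $e$, and each is the second neighbor of the other. For any other outer triangle, the second neighbor is the inner triangle of the next row towards $e$. Working away from $e$ one row at a time, we see that a perfect matching avoiding $e$ must pair the two triangles of the strip in every row. Removing these forced lozenges leaves $R$, so $\operatorname{M}(G)=\operatorname{M}(R)$.

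The strip has no vertex on $\ell$, so it lies in both $G^+$ and $\widehat G^+$, with all edges between its triangles intact. The same forcing therefore gives $\operatorname{M}(G^+)=\operatorname{M}(R^+)$ and $\operatorname{M}(\widehat G^+)=\operatorname{M}(\widehat R^+)$. The other two halves are unaffected by the strip, so $G^-=R^-$ and $\widehat G^-=\widehat R^-$. Now (3.1) is Theorem 2.2, with $z$ an end of $e$. $\square$

*Remark 2.* It is suggested in [2, Remark 1] that the hexagonal outer boundary is essential for (3.1). The proof shows what this boundary provides: up to forced lozenges, $R$ is a symmetric graph with one edge deleted. By Theorem 2.2, the two-term formula holds for every graph obtained by deleting one edge off the axis from a symmetric graph with symmetric weights and an even number of vertices.
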